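\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\lcu}{\mathrm{lcu}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hY}{\widehat{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smale space covers and amenability]{Expansive Dynamical Systems: Smale space covers, amenability and Ruelle algebras}
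\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Stocker identified the stable synchronizing groupoid of a mixing finitely presented system with the stable groupoid of its minimal $u$-resolving Smale space cover. We extend their theorem to every expansive system and every set of periodic points. The cover is a canonical Smale space which is complete but need not be compact, and we determine exactly when a compact Smale space can be used. We also show that the homoclinic and heteroclinic groupoids of every expansive system have finite dynamic asymptotic dimension, with optimal bounds. In particular they are amenable, which solves a problem of Deeley and Stocker. As an application, the stable and unstable Ruelle algebras of every infinite synchronizing system are Kirchberg algebras in the UCT class.
\end{abstract}

\maketitle

\section*{Introduction}

An expansive system $(Y,f)$ consists of a compact metric space and an expansive homeomorphism of it. To such a system Thomsen \cite{Tho} attached \'etale groupoids of local conjugacies: the homoclinic groupoid $G^\lc(Y,f)$, and heteroclinic groupoids which live on the unstable or stable sets of periodic points. For a Smale space these are the groupoids of Ruelle, Putnam and Spielberg, see \cite{PS}. In a series of three papers \cite{DS1,DS2,DS3}, Deeley and Stocker studied how much of the Smale space theory survives along the following chain of implications, valid for irreducible systems:
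\[
\text{Smale space}\implies\text{finitely presented}\implies\text{synchronizing}\implies\text{expansive}.
\]

The main theorem of the third paper, \cite[Theorem 5.6]{DS3}, concerns the first step. Suppose that $(Y,f)$ is mixing and finitely presented, $\pi:(X,\varphi)\to(Y,f)$ is Fisher's minimal $u$-resolving Smale space extension \cite{Fis}, and $P$ is a finite set of synchronizing periodic points, each with a single preimage. The theorem says that
\[
\pi\times\pi: G^s(X,\varphi,\pi^{-1}(P))\longrightarrow G^\lcs(Y,f,P)
\]
is an isomorphism. The case of sofic shifts is in \cite{DS2}. The purpose of the present paper is to carry this result to the end of the chain.

Our results are as follows. We construct, for every expansive system, a canonical $u$-resolving cover which satisfies all the axioms of a Smale space except that it is complete in place of compact. The main result, Theorem \ref{thm:main}, gives the isomorphism above for this cover and for an arbitrary set $P$ of periodic points. No recurrence, finite presentation or synchronization is assumed. The cover is compact exactly when $(Y,f)$ is finitely presented. If $(Y,f)$ is synchronizing, the cover has a distinguished irreducible part, and in the finitely presented case this part is Fisher's extension. So the theorem of Deeley and Stocker is a special case, and their proof is not used.

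Giving up compactness is unavoidable. For finite invariant $P$, Theorem \ref{thm:sharp} shows that $G^\lcs(Y,f,P)$ is equivariantly isomorphic to the stable groupoid of a compact Smale space if and only if the closure of $Y^u(P)$ is finitely presented.

Next we turn to amenability. The introduction of \cite{DS1} poses the problem of whether $G^\lc(Y,f)$ is always amenable. It was known to be so for shift spaces \cite{Tho}, for Smale spaces \cite{PS}, and for mixing finitely presented systems with finitely many non-synchronizing points \cite{DS1}. The problem is raised again, also for the heteroclinic groupoids, in \cite[Remark 4.3]{DS3}. We prove in Theorem \ref{thm:dad} that every expansive system satisfies
\[
\dad G^\lcs(Y,f,P)\le \dim Y \quad\text{and}\quad \dad G^\lc(Y,f)\le 2\dim Y,
\]
where $\dad$ is dynamic asymptotic dimension. Both bounds are attained in every dimension. Hence all these groupoids are amenable and their $C^\ast$-algebras have finite nuclear dimension. Combining the two main theorems, we remove the mixing, density and amenability hypotheses from the result on Ruelle algebras in \cite[Corollary 4.6]{DS3}.

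Several of the ideas have earlier sources. For a shift space our cover is Krieger's future cover \cite{Kri} (see \cite{Tho2} for a recent account). Its irreducible part is the Fischer cover \cite{Fischer}, which was studied for synchronizing shifts by Fiebig and Fiebig \cite{FF}. For finitely presented systems, resolving covers were built by Fried \cite{Fri} and Fisher \cite{Fis}, and the idea of separating points according to the local unstable sets that accumulate on them is explicit in \cite{Fis}. Those constructions start from a symbolic coding by a shift of finite type. We instead change the metric on $Y$ and complete. The weighted supremum that makes the new metric adapted is a familiar device, compare \cite{Art}. In the dimension estimate we pull back a coloured cover by a high iterate, as Deeley and Strung \cite{DStr} did for Smale spaces, but we replace their use of the bracket by a counting argument. The treatment of Ruelle algebras follows the scheme of \cite{PS} and \cite{DS3}.

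The paper has five sections. Sections \ref{sec:prelim} and \ref{sec:groupoids} fix the dynamical and groupoid terminology. The cover is constructed in Section \ref{sec:cover}. Section \ref{sec:amen}, which does not depend on Section \ref{sec:cover}, deals with amenability. The isomorphism theorem, its sharpness and the consequences for $C^\ast$-algebras are in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansive dynamical systems}

Since our covers need not be compact, a \emph{dynamical system} $(X,\varphi)$ will mean a non-empty bounded complete metric space $(X,d)$ with a bijection $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are uniformly continuous. It is \emph{irreducible} if for all non-empty open $U,V$ we have $\varphi^n(U)\cap V\ne\emptyset$ for some $n>0$. It is \emph{mixing} if this holds for all large $n$. Define metrics
\[
d^s(x,x')=\sup_{n\ge0}d(\varphi^nx,\varphi^nx'),\qquad d^u(x,x')=\sup_{n\le0}d(\varphi^nx,\varphi^nx'),
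\]
and let $X^s(x,\eps)$ and $X^u(x,\eps)$ be their closed balls. We write $x\sim_s x'$ (respectively $x\sim_u x'$) if $d(\varphi^nx,\varphi^nx')\to0$ as $n\to\infty$ (respectively $n\to-\infty$). The $\sim_u$-class $X^u(x)$ is called the \emph{leaf} of $x$, and $X^u(P)=\bigcup_{p\in P}X^u(p)$. A set $T$ is \emph{invariant} if $\varphi(T)=T$.

\begin{definition}
The system $(X,\varphi)$ is \emph{uniformly expansive}, with constants $c>0$ and $0<\lambda<1$, if the following hold.
\begin{itemize}
\item[(E1)] For each $\eps>0$ there is $N$ such that $d(\varphi^nx,\varphi^nx')\le c$ for all $|n|\le N$ implies $d(x,x')\le\eps$.
\item[(E2)] If $d^s(x,x')\le c$, then $d(\varphi x,\varphi x')\le\lambda d(x,x')$. If $d^u(x,x')\le c$, then $d(\varphi^{-1}x,\varphi^{-1}x')\le\lambda d(x,x')$.
\end{itemize}
\end{definition}

By (E1), the set $X^s(x,c/2)\cap X^u(x',c/2)$ has at most one point. By (E2),
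\begin{equation}\label{eq:local}
d^s(x,x')\le c\implies d^s(x,x')=d(x,x'),\qquad d^u(x,x')\le c\implies d^u(x,x')=d(x,x').
\end{equation}

An expansive homeomorphism of a compact metric space has a compatible metric satisfying (E2) by \cite[Lemma 2]{Fri}, and (E1) holds for small $c$ by compactness. From now on $(Y,f)$ is a compact expansive system with such a metric and with constants $c,\lambda$. It has countably many periodic points, and $\dim Y<\infty$ by \cite{Man}.

Leaves, and unions of leaves, are given the topology of the metric $d^u$. The set $Y^u(y,c/2)$ is a neighborhood of $y$ in its leaf. It is compact because $d=d^u$ on it. Moreover $Y^u(y)=\bigcup_{n\ge0}f^nY^u(f^{-n}y,c/2)$. Thus each leaf of $Y$ is locally compact, second countable and of dimension at most $\dim Y$, and its topology is the inductive limit topology of \cite{Tho,DS3}.

A point of $Y$ is \emph{forward} (\emph{backward}) \emph{transitive} if its forward (backward) orbit accumulates at every point. If $(Y,f)$ is irreducible, both kinds of points are residual by Baire's theorem.

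\subsection{Local product structure}

\begin{definition}
A \emph{complete Smale space} is a uniformly expansive system $(X,\varphi)$ such that
\begin{itemize}
\item[(E3)] for each $\eps>0$ there is $\delta>0$ such that $X^s(x,\eps)\cap X^u(x',\eps)\neq\emptyset$ whenever $d(x,x')\le\delta$.
\end{itemize}
\end{definition}

For $x,x'$ close enough, let $[x,x']$ be the point of $X^s(x,c/4)\cap X^u(x',c/4)$. This bracket is uniformly continuous by (E1), and it satisfies Ruelle's axioms \cite{Rue} by uniqueness and (E2). The compact complete Smale spaces are therefore exactly the usual Smale spaces.

\begin{lemma}\label{lem:connect}
Suppose $(X,\varphi)$ is an irreducible complete Smale space, $x,x'\in X$ and $\eps>0$. Then there are $z\in X^u(x,\eps)$ and $n>0$ with $\varphi^nz\in X^s(x',\eps)$. In particular, every non-empty invariant union of leaves is dense.
\end{lemma}

\begin{proof}
Take $\delta\le\eps$ as in (E3) for $\eps/2$, and $\delta'\le\delta/2$ as in (E3) for $\delta/2$. Choose $w$ and $n>0$ with $d(w,x)\le\delta'$ and $d(\varphi^nw,x')\le\delta'$. There is a point $w_1\in X^s(w,\delta/2)\cap X^u(x,\delta/2)$. Then $d(x',\varphi^nw_1)\le\delta$, so there is a point $w_2\in X^s(x',\eps/2)\cap X^u(\varphi^nw_1,\eps/2)$. Put $z=\varphi^{-n}w_2$.
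\end{proof}

\begin{definition}[\cite{Fri,DS1}]
The system $(Y,f)$ is \emph{finitely presented} if it is a factor of a shift of finite type. A point of $Y$ is \emph{synchronizing} if it has a neighborhood $B$ such that $Y^s(v,c/3)\cap Y^u(v',c/3)\ne\emptyset$ for all $v,v'\in B$. The system is \emph{synchronizing} if it is irreducible and has a synchronizing point.
\end{definition}

Every compact Smale space is finitely presented, see \cite{Fri,Rue}. It is shown in \cite{DS1} that any smaller constant in place of $c/3$ gives the same synchronizing points, that irreducible finitely presented systems are synchronizing, and that synchronizing systems have synchronizing periodic points.

\subsection{Maps}

An equivariant map is \emph{$u$-resolving} if it is injective on each leaf. Suppose $(Y,f)$ is irreducible and finitely presented. Among the $u$-resolving factor maps from irreducible compact Smale spaces onto $Y$, there is one through which all the others factor \cite[Theorem 1.2]{Fis}. It is called the \emph{minimal $u$-resolving extension}. Its existence will be reproved in Proposition \ref{prop:fischer}.

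\section{Groupoids}\label{sec:groupoids}

The definitions in this section are due to Thomsen \cite{Tho}. The notation is that of \cite{DS3}.

\begin{definition}
Let $(X,\varphi)$ be uniformly expansive. A \emph{stable local conjugacy} is a homeomorphism $\gamma:U\to V$ between open subsets of leaves such that
\[
\sup_{z\in U}d(\varphi^nz,\varphi^n\gamma z)\to0\quad\text{as }n\to\infty.
\]
A \emph{local conjugacy} is a homeomorphism between open subsets of $X$ with the same property as $|n|\to\infty$. We write $x\sim_\lcs x'$, respectively $x\sim_\lc x'$, if such a map takes $x$ to $x'$.
\end{definition}

For a set $P$ of periodic points, $G^\lcs(X,\varphi,P)$ is the relation $\sim_\lcs$ on $X^u(P)$. The groupoid $G^\lc(Y,f)$ is the relation $\sim_\lc$ on $Y$. In both cases the graphs of the conjugacies form a base for the topology. The unstable groupoid is $G^\lcu(Y,f,P)=G^\lcs(Y,f^{-1},P)$, so every statement below about $G^\lcs$ has a counterpart for $G^\lcu$. Taking all periodic points gives Thomsen's heteroclinic groupoids. Taking finitely many synchronizing ones gives the groupoids of Deeley and Stocker.

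By expansiveness, two conjugacies that agree at a point agree near it. Hence $G^\lc(Y,f)$ and $G^\lcs(Y,f,P)$ are principal, locally compact, Hausdorff and \'etale \cite{Tho}. They are also second countable. Indeed, if $f^nV$ has diameter at most $c$ for $|n|\le N$, there is at most one map $\gamma:U\to V$ with $d(f^nz,f^n\gamma z)\le c/2$ for all $z\in U$ and $|n|>N$. So countably many graphs cover $G^\lc(Y,f)$. For $G^\lcs$, use the ranges $n\le N$ and $n>N$.

A relatively compact subset $K$ of either groupoid is covered by finitely many graphs. Therefore
\begin{equation}\label{eq:compact}
\sup_{(x,x')\in K}d(\varphi^nx,\varphi^nx')\to0
\end{equation}
as $n\to\infty$ in the case of $G^\lcs$, and as $|n|\to\infty$ in the case of $G^\lc$.

\begin{lemma}\label{lem:holonomy}
In a complete Smale space, $x\sim_sx'$ implies $x\sim_\lcs x'$. For large $N$, a stable local conjugacy is given near $x$ by $z\mapsto\varphi^{-N}[\varphi^Nz,\varphi^Nx']$.
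\end{lemma}

\begin{proof}
After applying $\varphi^N$ we may assume that $d^s(x,x')$ is as small as we like. Then $h(z)=[z,x']$ is defined near $x$ in $X^u(x)$, and $h'(z')=[z',x]$ is defined near $x'$ in $X^u(x')$. Both maps are continuous for $d^u$ by \eqref{eq:local}. By uniqueness of the bracket, $h(x)=x'$, and $h,h'$ are mutually inverse near $x,x'$. Finally $d(\varphi^nz,\varphi^nhz)\le\lambda^nc$ for $n\ge0$.
\end{proof}

Thus for a complete Smale space, $G^\lcs(X,\varphi,Q)$ is stable equivalence on $X^u(Q)$ with the topology of \cite{PS}. We denote it by $G^s(X,\varphi,Q)$.

If $P$ is invariant, then $f\times f$ is an automorphism of $G^\lcs(Y,f,P)$, and we can form
\[
G^\lcs(Y,f,P)\rtimes\Z=\{(y,n,y')\mid (f^ny,y')\in G^\lcs(Y,f,P)\}.
\]
Its reduced $C^\ast$-algebra is the \emph{stable Ruelle algebra}. It is the crossed product by $\Z$ of $S(Y,f,P)=C^\ast_r(G^\lcs(Y,f,P))$. The \emph{homoclinic algebra} is $A(Y,f)=C^\ast_r(G^\lc(Y,f))$.

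\section{The cover}\label{sec:cover}

Throughout this section we fix
\[
a=c/3,\qquad b=(1-\lambda)a/2,\qquad \lambda<\mu<1.
\]

\subsection{A finer metric}

We shall regard two points as close when their local unstable sets can be slid onto each other along short stable sets.

\begin{definition}
For $y,y'\in Y$, let $\Delta(y,y')$ be the infimum of those $r>0$ for which the following holds, both as written and with $y,y'$ interchanged:
\begin{itemize}
\item[$(\ast)$] if $d^u(y,z)\le a-r$, then there is $z'\in Y$ with $d^s(z,z')\le r$ and $d^u(y',z')\le d^u(y,z)+r$.
\end{itemize}
\end{definition}

Condition $(\ast)$ weakens as $r$ grows. If it holds for $(y,y')$ with $r$ and for $(y',y'')$ with $r'$, then applying it twice shows that it holds for $(y,y'')$ with $r+r'$. So $\Delta$ satisfies the triangle inequality. We also have
\begin{equation}\label{eq:basic}
\Delta\le a,\qquad \Delta\le d^u,\qquad d(y,y')\le2\Delta(y,y')\ \text{ if }\Delta(y,y')<a.
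\end{equation}
The first holds because $(\ast)$ is vacuous for $r>a$, the second by taking $z'=z$, and the third by taking $z=y$. Hence $\Delta$ is a metric.

Call a pair $(y,y')$ \emph{$(t,r)$-matched} if $Y^s(z,r)$ meets $Y^u(y',c)$ for every $z\in Y^u(y,t)$, and the same is true with $y,y'$ interchanged. The next lemma is the key estimate. It says that a match on a tiny scale becomes, under iteration, an accurate match on the fixed scale $a$.

\begin{lemma}\label{lem:key}
Suppose $N\ge0$ and $d(f^ky,f^ky')\le a$ for $0\le k\le N$.
\begin{enumerate}[(i)]
\item If $0<r\le a$ and $(y,y')$ is $(\lambda^Na,r)$-matched, then
\[
\Delta(f^Ny,f^Ny')\le d(f^Ny,f^Ny')+\lambda^Nr.
\]
\item If $\Delta(y,y')<b$, then
\[
\Delta(f^Ny,f^Ny')\le d(f^Ny,f^Ny')+\lambda^N\Delta(y,y').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w\in Y^u(f^Ny,a)$. Then $z=f^{-N}w$ lies in $Y^u(y,\lambda^Na)$, so there is $z'\in Y^s(z,r)\cap Y^u(y',c)$. Put $w'=f^Nz'$. Then $d^s(w,w')\le\lambda^Nr$. For $0\le k\le N$,
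\[
d(f^ky',f^kz')\le d(f^ky',f^ky)+d(f^ky,f^kz)+d(f^kz,f^kz')\le3a=c.
\]
For $k\le0$ the same bound holds by the choice of $z'$. Thus $d^u(f^Ny',w')\le c$, and \eqref{eq:local} gives
\[
d^u(f^Ny',w')=d(f^Ny',w')\le d^u(f^Ny,w)+d(f^Ny,f^Ny')+\lambda^Nr.
\]
This is $(\ast)$ with the required constant. The other half is symmetric.

(ii) We may assume $N\ge1$. If $\Delta(y,y')<r<b$, then $(y,y')$ is $(a-r,r)$-matched and $\lambda^Na\le a-r$. Apply (i) and let $r$ decrease to $\Delta(y,y')$.
\end{proof}

\begin{definition}
Let
\[
D(y,y')=\sup_{n\in\Z}\mu^{|n|}\Delta(f^ny,f^ny'),
\]
and let $\tY$ be the completion of $(Y,D)$, with inclusion $\iota:Y\to\tY$. The maps $f^{\pm1}$ are Lipschitz for $D$, so $f$ extends to a bi-Lipschitz map $\varphi$ of $\tY$. By \eqref{eq:basic}, the identity of $Y$ extends to a uniformly continuous map $\pi:\tY\to(Y,d)$. For a non-empty invariant union of leaves $T\subseteq Y$, let $X_T$ be the closure of $\iota(T)$ in $\tY$.
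\end{definition}

Both $\pi$ and $\iota$ are equivariant and $\pi\iota=\mathrm{id}$. In general $\iota$ is not continuous for $d$. Note that $X_Y=\tY$.

\begin{example}\label{ex:shift}
Let $Y$ be a shift space with its usual metric. Then $\Delta(y,y')$ is small exactly when $y,y'$ agree on a long central block and the rays $y_{(-\infty,k]}$ and $y'_{(-\infty,k]}$ have the same set of infinite continuations. Here $k$ is a fixed integer determined by $a$. So $\tY$ is the space of bi-infinite paths in the graph of follower sets of rays, that is, Krieger's future cover.
\end{example}

\subsection{The Smale space structure}

The metric $\Delta\le D$ extends to a continuous pseudometric on $\tY$, and the formula for $D$ remains valid there. When $x,x'\in\tY$ are given, we abbreviate
\[
\Delta_n=\Delta(\varphi^nx,\varphi^nx'),\qquad d_n=d(f^n\pi x,f^n\pi x').
\]
By continuity, \eqref{eq:basic} shows that $\Delta_n<b$ implies $d_n\le2\Delta_n<a$. Likewise Lemma \ref{lem:key}(ii) shows that
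\begin{equation}\label{eq:prop}
\Delta_n\le d_n+\lambda^{n-m}\Delta_m\quad\text{if } m\le n,\ \Delta_m<b,\text{ and }d_k<a\text{ for }m\le k\le n.
\end{equation}

\begin{proposition}\label{prop:smale}
For every non-empty invariant union of leaves $T$, the system $(X_T,\varphi)$ with the metric $D$ is a complete Smale space.
\end{proposition}

\begin{proof}
Choose an integer $L\ge0$ with $3(\lambda/\mu)^L\le\mu$, and choose $0<\tilde c<\mu^Lb$. We verify the axioms with constants $\tilde c$ and $\mu$.

(E1) Given $\eps>0$, choose $M$ with $\mu^Ma\le\eps$. Choose $N$ as in (E1) for $Y$ and $\eps/2$, so large that $\lambda^Nb\le\eps/2$. Suppose $D(\varphi^nx,\varphi^nx')\le\tilde c$ for $|n|\le M+N$. Then $\Delta_n<b$ and $d_n<a$ in this range. For $|n|\le M$ we get $d_n\le\eps/2$, and then $\Delta_n\le\eps$ by \eqref{eq:prop}. Hence $D(x,x')\le\eps$.

(E2) Suppose $D^s(x,x')\le\tilde c$. Then $\Delta_n<b$ for all $n\ge-L$. By (E2) for $Y$, we have $d_n\le2\lambda^{n+L}\Delta_{-L}$ for these $n$. So for $n\ge0$, \eqref{eq:prop} gives
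\[
\Delta_n\le3\lambda^L\Delta_{-L}\le3(\lambda/\mu)^LD(x,x')\le\mu D(x,x').
\]
For $n<0$ we have $\mu^{|n-1|}\Delta_n\le\mu D(x,x')$ by the definition of $D$. Hence $D(\varphi x,\varphi x')\le\mu D(x,x')$.

Now suppose $D^u(x,x')\le\tilde c$. Then $\Delta_n<b$ for all $n\le L$. Letting $m\to-\infty$ in \eqref{eq:prop} gives $\Delta_n\le d_n$ for these $n$. So for $n\le0$,
\[
\Delta_n\le\lambda^Ld_L\le2(\lambda/\mu)^LD(x,x')\le\mu D(x,x').
\]
As before, $D(\varphi^{-1}x,\varphi^{-1}x')\le\mu D(x,x')$.

(E3) First let $y,y'\in T$ with $D(y,y')<r\le\tilde c/9$. Taking $z=y$ in $(\ast)$ gives a point $w$ with $d^s(y,w)\le r$ and $d^u(y',w)\le r$. It lies in the leaf of $y'$, hence in $T$. By \eqref{eq:basic},
\[
\Delta(f^ny',f^nw)\le r\quad\text{for }n\le0.
\]
In particular $\Delta(y,w)<2r<b$, so Lemma \ref{lem:key}(ii) gives
\[
\Delta(f^ny,f^nw)\le3r\quad\text{for }n\ge0.
\]
Since $\Delta(f^ny,f^ny')\le\mu^{-|n|}r$ for all $n$, each of these two quantities is at most $4\mu^{-|n|}r$ for the remaining values of $n$. It follows that $D^s(y,w)\le4r$ and $D^u(y',w)\le4r$.

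Finally let $x,x'\in X_T$ with $D(x,x')<r\le\tilde c/9$. Approximate them by points $y_i,y_i'\in T$ with $D(y_i,y_i')<r$, and let $w_i$ be the corresponding points. For each $N$ and all large $i,j$, we have $D(f^nw_i,f^nw_j)\le9r\le\tilde c$ for $|n|\le N$. By (E1), the sequence $(w_i)$ is Cauchy for $D$. Its limit lies in $X_T^s(x,4r)\cap X_T^u(x',4r)$.
\end{proof}

\begin{lemma}\label{lem:leaves}
The map $\pi$ is $u$-resolving. The map $\iota$ is uniformly continuous from $d^u$ to $D^u$, and it maps each leaf $Y^u(y)$ homeomorphically onto the leaf $\tY^u(\iota y)$.
\end{lemma}

\begin{proof}
Suppose $x\sim_ux'$ and $\pi x=\pi x'$. Then every $d_n$ is zero and $\Delta_m\to0$ as $m\to-\infty$. By \eqref{eq:prop} every $\Delta_n$ is zero, so $x=x'$.

By \eqref{eq:basic}, for every $M\ge0$ we have
\[
D^u(\iota y,\iota z)\le\max\{d^u(f^My,f^Mz),\ \mu^Ma\}.
\]
This proves the uniform continuity of $\iota$. Being equivariant, $\iota$ therefore maps leaves continuously into leaves. So does $\pi$. If $x\in\tY^u(\iota y)$, then $x$ and $\iota\pi x$ lie in the same leaf and have the same image under $\pi$. Hence $x=\iota\pi x$.
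\end{proof}

\begin{lemma}\label{lem:stable}
For $y,y'\in Y$, we have $y\sim_\lcs y'$ if and only if $\iota y\sim_s\iota y'$.
\end{lemma}

\begin{proof}
Let $\gamma:U\to V$ be a stable local conjugacy from $y$ to $y'$. After conjugating by a power of $f$, we may assume that $d^s(z,\gamma z)\le a$ for all $z\in U$. Since $\gamma$ and $\gamma^{-1}$ are continuous, $(y,y')$ is $(t,a)$-matched for some $t>0$. Lemma \ref{lem:key}(i) gives $\Delta(f^Ny,f^Ny')\le2\lambda^Na$ for all large $N$. As $\Delta$ is bounded, $D(f^Ny,f^Ny')\to0$.

Conversely, if $\iota y\sim_s\iota y'$, then Lemma \ref{lem:holonomy} provides a stable local conjugacy $h$ from $\iota y$ to $\iota y'$. By Lemma \ref{lem:leaves} and the uniform continuity of $\pi$, the map $\pi h\iota$ is a stable local conjugacy from $y$ to $y'$.
\end{proof}

\begin{proposition}\label{prop:compact}
The space $X_T$ is compact if and only if the closure $\overline T$ of $T$ in $Y$ is finitely presented.
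\end{proposition}

\begin{proof}
If $X_T$ is compact, then it is finitely presented. Hence so is its expansive factor $\pi(X_T)=\overline T$.

Conversely, let $\rho:\Sigma\to\overline T$ be a factor map from a one-step shift of finite type, and let $r>0$. Choose $N$ such that $\omega_{[-N,N]}=\omega'_{[-N,N]}$ implies $d(\rho\omega,\rho\omega')\le r/2$. For $y\in T$, define
\[
\tau(y)=\{(j,\omega_{[-N,N]})\mid j\in\Z,\ 0\le j\le2a/r,\ \omega\in\Sigma,\ d^u(y,\rho\omega)\le jr/2\}.
\]
The function $\tau$ takes finitely many values. We claim that $\tau(y)=\tau(y')$ implies $\Delta(y,y')\le r$.

Suppose $d^u(y,z)\le a-r$. Then $z\in T$, so $z=\rho\omega$ for some $\omega$. Put $j=\lceil2d^u(y,z)/r\rceil$. There is $\omega'$ with the same central block as $\omega$ and with $d^u(y',\rho\omega')\le jr/2$. Let $\omega''\in\Sigma$ agree with $\omega'$ on $(-\infty,N]$ and with $\omega$ on $[-N,\infty)$, and put $z'=\rho\omega''$. Then $d^s(z,z')\le r/2$ and
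\[
d^u(y',z')\le jr/2+r/2\le d^u(y,z)+r.
\]
This proves the claim. So $T$ is totally bounded for $\Delta$. Since $T$ is invariant and $\Delta$ is bounded, it is totally bounded for $D$ as well.
\end{proof}

\subsection{The universal property}

\begin{lemma}\label{lem:universal}
Suppose $(Z,\psi)$ is a complete Smale space, $\rho:Z\to Y$ is uniformly continuous and equivariant, and $Z_0\subseteq Z$ is dense and invariant. Assume that for every $\eps>0$ there is $t>0$ such that
\begin{equation}\label{eq:U}
Y^u(\rho z,t)\subseteq\rho(Z^u(z,\eps))\quad\text{for all }z\in Z_0.
\end{equation}
Then $\iota\rho|_{Z_0}$ extends to a uniformly continuous equivariant map $\theta:Z\to\tY$ with $\pi\theta=\rho$.
\end{lemma}

\begin{proof}
Choose $\eps$ such that $\rho$ takes points at distance at most $\eps$ to points at distance at most $a$. Take $\delta$ as in (E3) for $\eps$, and $t$ as in \eqref{eq:U} for $\delta/2$.

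Let $z,z'\in Z_0$ with $d(z,z')\le\delta/2$. Each point of $Y^u(\rho z,t)$ has the form $\rho v$ with $d(v,z')\le\delta$. There is a point of $Z^s(v,\eps)\cap Z^u(z',\eps)$, and its image lies in $Y^s(\rho v,a)\cap Y^u(\rho z',a)$. By symmetry, $(\rho z,\rho z')$ is $(t,a)$-matched.

Now fix any $N$ with $\lambda^Na\le t$. If $z,z'\in Z_0$ are close enough, depending only on $N$, then Lemma \ref{lem:key}(i) applies to the pair $(\rho\psi^{-N}z,\rho\psi^{-N}z')$. It gives $\Delta(\rho z,\rho z')\le d(\rho z,\rho z')+\lambda^Na$. Thus $\rho$ is uniformly continuous from $Z_0$ to $(Y,\Delta)$, and by equivariance to $(Y,D)$. Extend by continuity.
\end{proof}

\begin{corollary}\label{cor:canonical}
Every conjugacy $g:Y_1\to Y_2$ of expansive systems lifts to a unique conjugacy $\tilde g:\tY_1\to\tY_2$ with $\tilde g\iota=\iota g$. Both $\tilde g$ and its inverse are uniformly continuous, and $\pi\tilde g=g\pi$. In particular, the cover does not depend on the choices of $d,c,\lambda,\mu$.
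\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:universal} to $\rho=g\pi$ and $Z_0=\iota(Y_1)$. Condition \eqref{eq:U} holds because $g^{-1}$ and $\iota$ are uniformly continuous for the metrics on leaves. Doing the same for $g^{-1}$ gives the inverse.
\end{proof}

\subsection{Synchronizing systems}

In this subsection $(Y,f)$ is synchronizing. Let $Y_*$ be the set of points whose backward orbit accumulates at a synchronizing point. It is an invariant union of leaves, and it contains every synchronizing periodic point. It also contains every backward transitive point, so it is residual. We define
\[
\hY=X_{Y_*}.
\]

\begin{lemma}\label{lem:cont}
The map $\iota:(Y,d)\to\tY$ is continuous at each $y\in Y_*$, and $\pi^{-1}(y)=\{\iota y\}$ for such $y$.
\end{lemma}

\begin{proof}
Let $v$ be a synchronizing point at which the backward orbit of $y$ accumulates. For small $t>0$, any two points of the open ball $B(v,t)$ are $(t,a)$-matched. There are arbitrarily large $N$ with $f^{-N}y\in B(v,t)$ and $\lambda^Na\le t$. For each of them, Lemma \ref{lem:key}(i) gives $\Delta(y,y')\le d(y,y')+\lambda^Na$ for all $y'$ near $y$. So $\Delta(y,y')\to0$ as $y'\to y$. The same holds at each $f^ny$, which proves continuity.

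If $\pi x=y$, write $x=\lim\iota y_i$. Then $y_i\to y$, so $x=\iota y$.
\end{proof}

\begin{proposition}\label{prop:fischer}
The complete Smale space $\hY$ is separable and irreducible, and it is mixing if $Y$ is. It is compact if and only if $Y$ is finitely presented. In that case $\pi:\hY\to Y$ is the minimal $u$-resolving extension.
\end{proposition}

\begin{proof}
The dense invariant set $Y_*$ inherits irreducibility and mixing from $Y$. By Lemma \ref{lem:cont} it maps continuously and equivariantly onto a dense subset of $\hY$. This gives the first sentence. The second is Proposition \ref{prop:compact}.

Let $\rho:(Z,\psi)\to(Y,f)$ be a $u$-resolving factor map from an irreducible compact Smale space with constant $c_Z$. Let $Z_0$ be the set of backward transitive points of $Z$. We verify \eqref{eq:U} in two steps.

First we show that $\rho(Z^u(z))=Y^u(\rho z)$ for $z\in Z_0$. Choose $\eps\le c_Z$ such that $\rho$ takes points at distance at most $\eps$ to points at distance at most $c/2$, and take $\delta$ as in (E3). Finitely many closed balls of radius $\delta/3$ cover $Z$. So one of them, say $B$ with centre $z_0$, has an image containing an open ball $B(y_0,2t)$, where $t\le c/2$. The set
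\[
W=\{z\in Z\mid d(z,z_0)<2\delta/3,\ d(\rho z,y_0)<t\}
\]
is open and non-empty. Let $z\in W$ and $y\in Y^u(\rho z,t)$. Then $y=\rho v$ with $v\in B$, so there is $w\in Z^s(v,\eps)\cap Z^u(z,\eps)$. Both $\rho w$ and $y$ lie in $Y^s(y,c/2)\cap Y^u(\rho z,c/2)$, so they are equal. Hence $Y^u(\rho z,t)\subseteq\rho(Z^u(z))$ for $z\in W$. The backward orbit of a point of $Z_0$ visits $W$ infinitely often, and the assertion follows.

Second, let $0<\eps\le c_Z$ be arbitrary. The compact set
\[
E=\{(v,v')\mid d^u(\psi^{-1}v,\psi^{-1}v')\le\eps,\ d(v,v')\ge\eps\}
\]
consists of pairs of distinct points in a common leaf. As $\rho$ is $u$-resolving, there is $t\in(0,c]$ with $d(\rho v,\rho v')>t$ on $E$. Suppose $z\sim_uz'$ and $d^u(z,z')>\eps$. For the largest $n\ge0$ with $d(\psi^{-n}z,\psi^{-n}z')>\eps$, the pair $(\psi^{-n}z,\psi^{-n}z')$ is in $E$. So $d^u(\rho z,\rho z')>t$. Together with the first step, this proves \eqref{eq:U}.

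Lemma \ref{lem:universal} now gives $\theta:Z\to\tY$ with $\pi\theta=\rho$. The set $\rho(Z_0)$ is a dense subset of $Y_*$, and $Z$ is compact, so $\theta(Z)=\hY$ by Lemma \ref{lem:cont}. Thus $\pi:\hY\to Y$ is minimal.

Finally, suppose $\rho$ is also minimal. Then there is a factor map $\theta':\hY\to Z$ with $\rho\theta'=\pi$. By Lemma \ref{lem:cont}, $\theta\theta'$ is the identity on the dense set $\iota(Y_*)$. Hence $\theta'$ is a conjugacy, and our extension is Fisher's.
\end{proof}

\section{Amenability}\label{sec:amen}

\begin{definition}[\cite{GWY}]
An \'etale groupoid $G$ has $\dad G\le k$ if the following holds. For each open relatively compact $K\subseteq G$ there are open sets $U_0,\dots,U_k\subseteq G^{0}$ covering $s(K)\cup r(K)$ such that, for each $i$, the set $\{g\in K\mid s(g),r(g)\in U_i\}$ generates a relatively compact subgroupoid.
\end{definition}

\begin{theorem}\label{thm:dad}
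Suppose $(Y,f)$ is an expansive system, $m=\dim Y$, and $P$ is any set of periodic points. Then
\[
\dad G^\lcs(Y,f,P)\le m\quad\text{and}\quad\dad G^\lc(Y,f)\le2m.
\]
\end{theorem}

\begin{proof}
Let $G$ be either groupoid and let $K\subseteq G$ be open and relatively compact. We may assume that $K=K^{-1}$. A \emph{chain} in $U\subseteq G^{0}$ is a sequence $y_0,\dots,y_l$ in $U$ with $l\ge1$ and $(y_j,y_{j+1})\in K$ for all $j<l$.

Suppose that each point of $U$ is joined by chains in $U$ to at most $M$ points. Since $G$ is principal, taking shortest chains shows that the subgroupoid generated by $K\cap(U\times U)$ lies in the compact set $\overline K\cup\overline K^2\cup\dots\cup\overline K^{M+1}$. So it is enough to find open covers for which such a bound $M$ exists.

We use the following standard form of covering dimension, see \cite{Ost}. A compact metric space of dimension at most $k$ is covered by finite families $\mathcal V_0,\dots,\mathcal V_k$ of open sets of diameter at most $c/2$, such that distinct members of one family have disjoint closures. They are then at distance greater than some $\delta\in(0,c/2]$.

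Consider first $G=G^\lcs(Y,f,P)$. Take such families for $Y$, with $k=m$. By \eqref{eq:compact} there is $N$ with $d^s(f^Ny,f^Ny')\le\delta$ for all $(y,y')\in K$. Put
\[
U_i=\{y\in Y^u(P)\mid f^Ny\in\textstyle\bigcup\mathcal V_i\}.
\]
If $y_0,\dots,y_l$ is a chain in $U_i$, then all the points $f^Ny_j$ lie in one member of $\mathcal V_i$. We claim that
\begin{equation}\label{eq:chain}
d^s(f^Ny_0,f^Ny_j)\le c/2\quad\text{for all }j.
\end{equation}
Indeed, if this holds for $j$, then $d^s(f^Ny_0,f^Ny_{j+1})\le c/2+\delta\le c$. By \eqref{eq:local} this number equals $d(f^Ny_0,f^Ny_{j+1})$, which is at most $c/2$.

The set $f^N(r(K))$ is relatively compact in $(Y,d^u)$. Cover it by finitely many sets of $d^u$-diameter at most $c$, say $M$ of them. Suppose $y,y'$ are joined by a chain in $U_i$ and $f^Ny,f^Ny'$ lie in the same one of these sets. Then $y=y'$, by \eqref{eq:chain} and expansiveness. So $M$ is the required bound.

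Now consider $G=G^\lc(Y,f)$. Take the families for $Y\times Y$ with the maximum metric, with $k=2m$. Choose $N\ge0$ such that both $d^s(f^Ny,f^Ny')$ and $d^u(f^{-N}y,f^{-N}y')$ are at most $\delta$ for all $(y,y')\in K$. Put
\[
U_i=\{y\in Y\mid(f^Ny,f^{-N}y)\in\textstyle\bigcup\mathcal V_i\}.
\]
Apply the induction above in each coordinate. It shows that points $y,y'$ joined by a chain in $U_i$ satisfy $d(f^ny,f^ny')\le c/2$ for all $|n|\ge N$. Cover $Y$ by finitely many sets $B$, say $M$ of them, such that $f^nB$ has diameter at most $c$ for $|n|\le N$. By expansiveness, no such $B$ contains two distinct points joined by a chain in $U_i$. Again $M$ is the required bound.
\end{proof}

\begin{corollary}\label{cor:amen}
For every expansive system $(Y,f)$ and every set $P$ of periodic points, the groupoids $G^\lc(Y,f)$, $G^\lcs(Y,f,P)$ and $G^\lcu(Y,f,P)$ are amenable, and their $C^\ast$-algebras satisfy the UCT. With $m=\dim Y$,
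\[
\dimnuc A(Y,f)\le2m^2+3m\quad\text{and}\quad\dimnuc S(Y,f,P)\le m^2+2m.
\]
\end{corollary}

\begin{proof}
A second countable, principal, locally compact Hausdorff \'etale groupoid $G$ satisfies
\[
\dimnuc C^\ast_r(G)\le(\dad G+1)(\dim G^{0}+1)-1
\]
by \cite[Theorem 8.6]{GWY}, see also \cite[Theorem 4.1]{CDGHV}. This gives the bounds. In particular the algebras are nuclear. An \'etale groupoid with nuclear reduced $C^\ast$-algebra is amenable \cite[Theorem 5.6.18]{BO}, and the $C^\ast$-algebra of a second countable amenable groupoid satisfies the UCT \cite{Tu}.
\end{proof}

The bound on $\dimnuc A(Y,f)$ extends the one in \cite[Corollary 5.9]{DS3}, which requires $Y$ to be mixing and finitely presented with finitely many non-synchronizing points. We do not claim that the bounds on nuclear dimension are optimal. Those in Theorem \ref{thm:dad} are, as we now show.

\begin{example}\label{ex:sharp}
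Suppose $\Z^k$ acts freely on a non-empty compact open subset of $G^{0}$ by compact open bisections of an \'etale groupoid $G$. Then $\dad G\ge k$. To see this, let $K$ be the union of the bisections given by a finite set $F\subseteq\Z^k$, and restrict the resulting cover to one orbit. We obtain a cover of $\Z^k$ by $\dad G+1$ sets whose $F$-connected components have bounded cardinality, hence bounded diameter. But $\Z^k$ has asymptotic dimension $k$.

Fix $m\ge1$. Let $\mathbb S=(\R\times\Q_2)^m/\Z[1/2]^m$ be the $m$-dimensional dyadic solenoid, and let $\alpha$ be multiplication by $1/2$. This map is expansive. The natural homomorphism $j:\Q_2^m\to\mathbb S$ identifies $\Q_2^m$ with the leaf of $0$, and $\alpha^nj(g)\to0$ as $|n|\to\infty$ for each $g\in\Z^m$. So $\Z^m$ acts freely on $j(\Z_2^m)$ by translations which are stable local conjugacies. Therefore
\[
\dad G^\lcs(\mathbb S,\alpha,\{0\})=m=\dim\mathbb S.
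\]

For the homoclinic groupoid, let $f=\alpha\times\alpha^{-1}$ and $H=j(\Z_2^m)\times j(\Z_2^m)$, and put
\[
Y=(\mathbb S\times\{0\})\cup(\{0\}\times\mathbb S)\cup\bigcup_{n\in\Z}f^n(H).
\]
The Cantor sets $f^n(H)=j(2^{-n}\Z_2^m)\times j(2^n\Z_2^m)$ approach the union of the two axes uniformly as $|n|\to\infty$. So $Y$ is closed and invariant, and $(Y,f)$ is expansive. By the countable sum theorem, $\dim Y=m$.

Let $O=j(\Omega)\times j(\Omega)$, where $\Omega=(1+2\Z_2)^m$. This compact set misses the axes, so a neighborhood of it misses the axes and meets only finitely many $f^n(H)$. These all lie in a set $j(2^{-l}\Z_2^m)\times j(2^{-l}\Z_2^m)$, in which $O$ is open. Hence $O$ is open in $Y$. The group $(2\Z)^{2m}$ acts freely on $O$ by translations, and these are local conjugacies. Therefore $\dad G^\lc(Y,f)=2m=2\dim Y$.
\end{example}

\section{Main results}\label{sec:main}

\subsection{Groupoid results}

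\begin{theorem}\label{thm:main}
Suppose that $(Y,f)$ is an expansive system, $P$ is a non-empty set of periodic points, and $T\subseteq Y$ is an invariant union of leaves containing $P$ (for example $T=Y$). Let $X=X_T$ and $Q=\iota(P)$. Then $(X,\varphi)$ is a complete Smale space, $\pi:X\to Y$ is $u$-resolving, and
\[
\pi\times\pi:G^s(X,\varphi,Q)\longrightarrow G^\lcs(Y,f,P)
\]
is an isomorphism of topological groupoids. It is equivariant if $P$ is invariant. Moreover:
\begin{enumerate}
\item $X$ is compact if and only if $\overline T$ is finitely presented. In particular, for finitely presented $Y$ the single compact Smale space $\tY$ serves for every $P$.
\item If $Y$ is synchronizing and $P$ consists of synchronizing points, we can take $X=\hY$. This space is separable and irreducible, it is mixing if $Y$ is, and each point of $P$ has exactly one preimage.
\item If in addition $Y$ is finitely presented, then $\pi:\hY\to Y$ is the minimal $u$-resolving extension.
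\end{enumerate}
The same statements hold with $s$ and $u$ interchanged.
\end{theorem}

\begin{remark}
For mixing $Y$ and finite $P$, items (2) and (3) give \cite[Theorem 5.6]{DS3}, and they show that the assumption on preimages made there is automatic. With $P$ the set of all periodic points, item (1) applies to Thomsen's full heteroclinic groupoid.

It is pointed out in \cite[Remark 5.7]{DS3} that the obstacle to a direct proof is the possible failure of uniform continuity of $\iota$ on $Y^u(P)$. The metric $D$ removes this obstacle by definition, and Lemma \ref{lem:stable} shows that stable local conjugacy already forces convergence in $D$.
\end{remark}

\begin{proof}
By Proposition \ref{prop:smale} and Lemma \ref{lem:leaves}, $X$ is a complete Smale space, $\pi$ is $u$-resolving, and $\pi:X^u(Q)\to Y^u(P)$ is a homeomorphism with inverse $\iota$. By Lemma \ref{lem:stable}, $\pi\times\pi$ is a bijective homomorphism of groupoids.

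Let $h$ be a stable local conjugacy between open subsets of $X^u(Q)$. Then $\pi h\iota$ is a stable local conjugacy in $Y$. Each graph is open in its groupoid and projects homeomorphically onto the domain of the map. So $\pi\times\pi$ carries the graph of $h$ homeomorphically onto the open graph of $\pi h\iota$. Such graphs cover $G^s(X,\varphi,Q)$, so $\pi\times\pi$ is a homeomorphism. Equivariance follows from $\pi\varphi=f\pi$.

Item (1) is Proposition \ref{prop:compact}. Items (2) and (3) follow from Lemma \ref{lem:cont} and Proposition \ref{prop:fischer}, with $T=Y_*$. For the last sentence, replace $f$ by $f^{-1}$.
\end{proof}

The next theorem shows that no other choice of cover can restore compactness. It does not even assume that the isomorphism comes from a map of the ambient spaces.

\begin{theorem}\label{thm:sharp}
Suppose $(Y,f)$ is an expansive system and $P$ is a non-empty finite invariant set of periodic points. The following are equivalent.
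\begin{enumerate}[(i)]
\item The closure of $Y^u(P)$ in $Y$ is finitely presented.
\item There are a compact Smale space $(Z,\psi)$, a finite invariant set $R$ of periodic points of $Z$, and an equivariant isomorphism of topological groupoids $G^s(Z,\psi,R)\cong G^\lcs(Y,f,P)$.
\end{enumerate}
If $Y$ is synchronizing and $P$ consists of synchronizing points, these hold if and only if $Y$ is finitely presented.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $T=Y^u(P)$. It shows that (i) implies (ii). For the converse, it is enough to prove that $X=X_T$ is compact.

By (ii) there is an equivariant isomorphism $G^s(Z,\psi,R)\to G^s(X,\varphi,Q)$. Both groupoids are principal, so it has the form $\theta\times\theta$ for an equivariant homeomorphism $\theta:Z^u(R)\to X^u(Q)$.

Fix $\eps>0$ with $8\eps\le c_Z$, where $c_Z$ is the constant of $Z$, and so small that the bracket of $Z$ is defined on pairs at distance at most $3\eps$. Take $\delta$ as in (E3) for $\eps$. Choose a finite set $F$ with $R\subseteq F\subseteq Z^u(R)$ which is $\delta$-dense in $Z^u(R)$ for the metric of $Z$. The set $C=\bigcup_{v\in F}Z^u(v,\eps)$ is compact in $Z^u(R)$. For each $z\in Z^u(R)$ we can choose $\kappa(z)\in C\cap Z^s(z,\eps)$, and we take $\kappa(z)=z$ when $z\in C$. Put
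\[
K=\{(v,v')\in C\times\psi(C)\mid d^s(v,v')\le2\eps\}.
\]
This set is compact in the product topology. If $(v_i,v_i')\to(v,v')$ in $K$ for that topology, then $v_i'=[v_i,v']$ for large $i$, so the convergence holds in $G^s(Z,\psi,R)$. Thus $K$ is a compact subset of the groupoid, and so is its image under $\theta\times\theta$. By \eqref{eq:compact} and (E2) for $X$, there is a constant $A$ with
\[
D(\varphi^n\theta v,\varphi^n\theta v')\le A\mu^n\quad\text{for all }(v,v')\in K\text{ and }n\ge0.
\]

Given $z\in Z^u(R)$, let $z_k=\kappa(\psi^{-k}z)$ for $k\ge0$. Then $(z_k,\psi z_{k+1})\in K$ for all $k$. For large $k$ we have $\psi^{-k}z\in C$, and so $\psi^kz_k=z$. Hence
\[
D(\varphi^n\theta z_0,\varphi^n\theta z)\le\sum_{k\ge0}D(\varphi^{n+k}\theta z_k,\varphi^{n+k}\theta\psi z_{k+1})\le\frac{A\mu^n}{1-\mu}.
\]
As $z$ varies, $\varphi^n\theta z$ runs through all of $X^u(Q)$. So $X^u(Q)$ lies within distance $A\mu^n/(1-\mu)$ of the compact set $\varphi^n\theta(C)$, for every $n$. It is therefore totally bounded. Since it is dense in $X$, the space $X$ is compact.

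In the synchronizing case, $\iota(Y^u(P))$ is dense in $\hY$ by Lemma \ref{lem:connect}. So $Y^u(P)$ is dense in $Y$, which gives the last statement.
\end{proof}

\subsection{$C^\ast$-algebraic results}

Theorem \ref{thm:main} identifies $S(Y,f,P)$, and for invariant $P$ also the stable Ruelle algebra, with the corresponding algebras of the cover. For synchronizing systems this gives the following result. Recall that a Kirchberg algebra is a separable, nuclear, simple and purely infinite $C^\ast$-algebra.

\begin{theorem}\label{thm:ruelle}
Suppose $(Y,f)$ is an infinite synchronizing system and $P$ is a non-empty finite invariant set of synchronizing periodic points. Then the Ruelle algebras
\[
C^\ast_r(G^\lcs(Y,f,P)\rtimes\Z)\quad\text{and}\quad C^\ast_r(G^\lcu(Y,f,P)\rtimes\Z)
\]
are stable Kirchberg algebras satisfying the UCT.
\end{theorem}

\begin{proof}
It is enough to treat $\mathcal G=G^\lcs(Y,f,P)\rtimes\Z$. By Corollary \ref{cor:amen}, the algebra $C^\ast_r(\mathcal G)\cong S(Y,f,P)\rtimes\Z$ is separable and nuclear. So $\mathcal G$ is amenable and the UCT holds, as in the proof of that corollary.

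Let $U\subseteq Y^u(P)$ be open and non-empty, and let $w\in Y_*$. Apply Lemma \ref{lem:connect} in the irreducible space $\hY$, and then Lemmas \ref{lem:leaves} and \ref{lem:stable}. We obtain $z\in U$ and $n>0$ with $f^nz\sim_\lcs w$. Taking $w\in Y^u(P)$ shows that $\mathcal G$ is minimal.

Taking instead a forward transitive $w\in Y_*$ shows that $U$ contains a forward transitive point $z$. Suppose $(z,k,z)\in\mathcal G$. Then $d(f^{n+k}z,f^nz)\to0$, so $f^k$ is the identity on $Y$. An infinite expansive system has no such period $k\ne0$. Hence the units with trivial isotropy are dense. By \cite[Theorem 5.1]{BCFS}, an amenable minimal groupoid with this property has a simple $C^\ast$-algebra.

Next let $p\in P$ have period $k$. For $0<t<c/2$ put $V_t=\{z\mid d^u(p,z)<t\}$. This set contains forward transitive points, so it is not $\{p\}$. On $\overline{V_t}$ the map $f^{-k}$ reduces the distance to $p$ by a factor of at least $\lambda^{-k}$. Hence
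\[
f^{-k}(\overline{V_t})\subsetneq V_t,
\]
and $f^{-k}$ is implemented by an open bisection of $\mathcal G$. By minimality, any non-empty open $U\subseteq Y^u(P)$ contains the image of a neighborhood of $p$ under an open bisection. Conjugating by this bisection, with $t$ small, gives a non-empty open $V\subseteq U$ and an open bisection that maps $\overline V$ onto a proper subset of $V$. That is, $\mathcal G$ is locally contracting. Since the units with trivial isotropy are dense, \cite[Proposition 2.4]{AD} shows that $C^\ast_r(\mathcal G)$ is purely infinite.

Finally, the open sets $f^{kn}(V_t)$, $n\ge0$, increase strictly and cover $Y^u(p)$. So the unit space is not compact and $C^\ast_r(\mathcal G)$ is not unital. A non-unital Kirchberg algebra is stable \cite{Zha}.
\end{proof}

We close with an example outside the finitely presented class. It shows that the simplicity in Theorem \ref{thm:ruelle} cannot be deduced from simplicity of $S(Y,f,P)$, even for mixing systems.

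\begin{example}
Let $Y$ be the shift on $\{\mathtt0,\mathtt1\}$ in which the number of zeros between consecutive ones belongs to $\{0,1,4,9,\dots\}$. It is mixing, and $\mathtt1$ is a synchronizing word. It has infinitely many follower sets, so it is not sofic. Let $P$ consist of the constant sequence of ones. By Theorem \ref{thm:sharp}, the groupoid $G^\lcs(Y,f,P)$ is not equivariantly isomorphic to the stable groupoid of a compact Smale space.

Let $y$ be the sequence with $y_n=\mathtt1$ exactly for $n<0$, and suppose $y'\in Y^u(P)$ satisfies $y'\sim_\lcs y$. Then $y'$ has a last $\mathtt1$, say in position $l$. By Lemma \ref{lem:stable} and Example \ref{ex:shift}, the rays of $y$ and $y'$ eventually have the same continuations. So the sets $\{k^2\mid k\ge0\}$ and $\{l+1+k^2\mid k\ge0\}$ differ by a finite set, which forces $l=-1$. Thus the class of $y$ misses the non-empty open set $\{z\mid z_n=\mathtt1\text{ for all }n\le0\}$ of $Y^u(P)$. Hence $S(Y,f,P)$ is not simple, although its crossed product by $\Z$ is a Kirchberg algebra.
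\end{example}

\end{document}
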